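\documentclass[12pt]{article}

\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\cork}{\operatorname{corank}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\rkone}{\mathbf{R_1}}
\newcommand{\ut}{\mathbf{UT}}
\newcommand{\stack}[2]{\bigl[\begin{smallmatrix}#1\\ #2\end{smallmatrix}\bigr]}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Local search in matrix spaces\\ and its application to Edmonds' problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

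\begin{abstract}
Ivanyos, Karpinski, Qiao and Santha proved that a matrix of maximum rank in a
space $\cB$ of $n\times n$ matrices can be found in deterministic polynomial
time, provided that $\cB$ is spanned by unknown rank-one matrices and the field
has more than $n$ elements. We give a short proof of this theorem by a different
algorithm. Starting from $A=0$, add a multiple of one input matrix to $A$
whenever this increases the pair $(\rk A,\dim\cB(\ker A))$ lexicographically.
Over a large enough field every local optimum has maximum rank, and the preimage
of $\cB(\ker A)$ under $\cB$ certifies it. The analysis uses only the fact that
a nonzero univariate polynomial has few roots, and over the rationals no care
about bit lengths is needed. We recover the whole theorem, including the
computation of the maximum rank over arbitrarily small fields. We also give a
short proof of the companion theorem on triangularizable spaces.
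\end{abstract}

\section{Introduction}\label{sec:intro}

Edmonds \cite{Edmonds} asked in 1967 how to compute the rank of a matrix of
linear forms. In the language of matrix spaces, the input is a list
$B_1,\dots,B_m$ in $M(n,\F)$, the space of $n\times n$ matrices over a field
$\F$, and the object of study is its span $\cB=\langle B_1,\dots,B_m\rangle$.
The \emph{symbolic matrix rank} problem (SMR) asks for
$\rk(\cB)=\max\{\rk B\mid B\in\cB\}$. \emph{Symbolic determinant identity
testing} (SDIT) asks only whether $\rk(\cB)=n$. The \emph{constructive} versions
ask for a matrix in $\cB$ of maximum rank and for a nonsingular one,
respectively. Over large fields a random element of $\cB$ solves all of these
problems, while a general deterministic polynomial-time algorithm would yield
circuit lower bounds \cite{KI04}.

Ivanyos, Karpinski, Qiao and Santha \cite{IKQS} gave deterministic algorithms
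for two classes of spaces. For an extension field $\F'$ of $\F$, write $\F'\cB$
for the $\F'$-span of $\cB$.
\begin{itemize}
\item $\cB$ is \emph{rank-$1$ spanned}, written $\cB\in\rkone$, if for some
$\F'$ the space $\F'\cB$ is spanned by matrices of rank one.
\item $\cB$ is \emph{triangularizable}, written $\cB\in\ut$, if for some $\F'$
there are invertible $C,D\in M(n,\F')$ such that $D\cB C^{-1}$ consists of upper
triangular matrices.
\end{itemize}
In both cases the structure is hidden: the algorithm receives only
$B_1,\dots,B_m$.

To state the results we need a certificate for upper bounds on the rank. For
subspaces $U,W\leq\F^n$ put
\[
\cB(U)=\sum_{j}B_j(U),\qquad
\cB^{-1}(W)=\{v\in\F^n\mid B_jv\in W\text{ for all }j\}.
\]
Let $\cork A=n-\rk A$ and $\cork(\cB)=n-\rk(\cB)$. A subspace $U$ is a
\emph{$c$-singularity witness} of $\cB$ if $\dim U-\dim\cB(U)\geq c$. Such a
subspace forces $\cork(\cB)\geq c$. When $c>0$ we simply call it a
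\emph{singularity witness}.

Running time is measured either on an algebraic RAM, where field operations and
equality tests have unit cost, or in bit operations when $\F=\Q$. The following
are Theorems~1 and~2 of \cite{IKQS}, except that the witness in the first is now
produced over every field.

\begin{theorem}\label{thm:main1}
For $\cB\in\rkone$ one can compute $\rk(\cB)$ and a $\cork(\cB)$-singularity
witness in deterministic polynomial time, both on an algebraic RAM over any field
$\F$ and over $\Q$. If $|\F|\geq n+1$, one can also find a matrix of maximum rank
in $\cB$.
\end{theorem}

\begin{theorem}\label{thm:main2}
Let $|\F|\geq n+1$. For $\cB\in\ut$ the constructive SDIT can be solved in
deterministic polynomial time, both on an algebraic RAM and over $\Q$. If
$\rk(\cB)<n$, the algebraic RAM algorithm also finds a singularity witness.
\end{theorem}

As noted in \cite{IKQS}, Theorem~\ref{thm:main1} remains true when only a
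hyperplane of $\cB$ is rank-$1$ spanned. We recover this in
Remark~\ref{rem:hyperplane}.

Our main contribution is the proof of Theorem~\ref{thm:main1}. We climb from $A$
to matrices $A+\lambda B_j$, using the rank as the objective and the dimension of
$\cB(\ker A)$ to break ties. The hidden rank-one matrices are used to show that a
generic step which preserves the rank can only enlarge $\cB(\ker A)$. At a local
optimum this subspace therefore does not move at all, and that yields a witness.
The argument consists of Lemma~\ref{lem:pencil}, Lemma~\ref{lem:monotone} and
Proposition~\ref{prop:local}. The other two lemmas used for
Theorem~\ref{thm:main1} serve only fields with fewer than $(n+1)^2$ elements.

\subsection{Comparison with previous works}\label{subsec:previous}

Lov\'asz \cite{Lovasz} deduced from the matroid intersection theorem that a
rank-$1$ spanned space has a $\cork(\cB)$-singularity witness. We do not use this
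result; it follows from our proof. Polynomial-time algorithms for the case of
known rank-one generators appear in \cite{Geelen99,IKS}. Gurvits \cite{Gurvits}
solved SDIT over the complex numbers for a class containing $\rkone$ and $\ut$,
and asked about $\rkone$ over finite fields.

The proof of Theorem~\ref{thm:main1} in \cite{IKQS} is an analogue of the
augmenting path method. It develops generalized Wong sequences, computes them
through pseudo-inverses, and uses a theorem of Atkinson and Stephens \cite{AS78}
to reduce rank increase to a ``power overflow problem''. That problem is solved
with a family of auxiliary matrix spaces, one for each position in a shortest
escaping product. Over $\Q$ the coefficients are reduced after each round, and
for small fields a theorem of \cite{IKS} is invoked. Our proof needs none of
this, apart from one use of the coefficient reduction over small finite fields.
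The space $\cB(\ker A)$ is the first nontrivial term of the second Wong sequence,
and we never look at a later term.

The closest idea is Geelen's. His algorithms for matrix completion
\cite{Geelen99} and matching \cite{Geelen00} change one variable at a time, and
break ties in the rank by the set of rows and columns that can be deleted without
lowering it. That set refers to given coordinates, and the moves are along given
low-rank matrices. What is new here is that $\cB(\ker A)$ is a coordinate-free
substitute for this set, computable without knowing any rank-one matrix, and that
moves along an arbitrary spanning set suffice. Greedy algorithms guided by the
rank alone solve a restricted class of spaces exactly \cite{IKQS}, and give an
approximation scheme in general \cite{BJP}.

The later algorithms for noncommutative rank \cite{GGOW,IQS,HH} compute, for
arbitrary matrix spaces, the largest $c$ that admits a $c$-singularity witness.
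Together with Lov\'asz's theorem they determine $\rk(\cB)$ for $\cB\in\rkone$
over large fields. They are considerably more involved, and are not designed to
return a matrix of $\cB$ itself.

For Theorem~\ref{thm:main2} we claim less novelty. Over large fields a
nonsingular matrix can be found on the moment curve, by a well-known argument
recorded by Ivanyos, Mittal and Qiao \cite[Section~4.2]{IMQ}. The use of the
first Wong sequence \cite{Wong} to find witnesses is from \cite{IKQS}. We observe
that a single such sequence, at a good point of the curve, already ends in a
witness. This removes the recursion on quotient spaces, the triangularizability
criterion and the reduction modulo primes used in \cite{IKQS}.

\paragraph{Organization.}
Section~\ref{sec:pencil} contains two elementary lemmas, on pencils and on
changing the field. Theorem~\ref{thm:main1} is proved in Section~\ref{sec:rank1}
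and Theorem~\ref{thm:main2} in Section~\ref{sec:tri}. Section~\ref{sec:concl}
contains some closing comments.

\section{Matrix pencils and field extensions}\label{sec:pencil}

The following lemma is classical; its second part goes back to Flanders
\cite{Flanders}.

\begin{lemma}\label{lem:pencil}
Let $M,N\colon V\to V'$ be linear maps, where $\dim V\leq n$.
\begin{enumerate}
\item We have $\rk(M+\lambda N)\geq\rk M$ for all but at most $n$ scalars
$\lambda$.
\item If $N(\ker M)\not\subseteq\im M$, then $\rk(M+\lambda N)>\rk M$ for all but
at most $n$ scalars $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Mz_1,\dots,Mz_r$ be a basis of $\im M$. The vectors $(M+\lambda N)z_i$ are
independent at $\lambda=0$, so one of their $r\times r$ minors is a nonzero
polynomial in $\lambda$ of degree at most $r$. This proves (1).

For (2), take $u\in\ker M$ with $Nu\notin\im M$, and note that $r\leq n-1$. Add
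the constant vector $Nu$ to the list. By the same argument, the $r+1$ vectors are
independent for all but at most $r$ values of $\lambda$. For $\lambda\neq0$ they
all lie in $\im(M+\lambda N)$, because $(M+\lambda N)u=\lambda Nu$.
\end{proof}

Both of our algorithms use a set of $s$ distinct scalars, with $s$ polynomial in
$n$ and $m$. As in \cite{IKQS}, the machine may list distinct elements of
$\F$.\footnote{Being given $n+1$ of them is enough. Take these and the input
entries, and adjoin sums and products. Either $s$ elements appear, or the process
closes up in a finite subfield, which can then replace $\F$.}
If $|\F|<s$, we work in an extension $\K$ with $s\leq|\K|<s^2$, constructed by
exhaustive search for an irreducible polynomial. If $\cB$ is in $\rkone$ or in
$\ut$, then so is $\K\cB$. The next lemma brings the answers back to $\F$. Its
first part is the coefficient reduction of \cite{GIR}, and its second part is a
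standard leading-coefficient argument.

\begin{lemma}\label{lem:descent}
Let $\K$ be an extension of $\F$ with a given basis $\theta_1,\dots,\theta_d$.
The following can be done in polynomial time on an algebraic RAM.
\begin{enumerate}
\item If $|\F|\geq n+1$, turn $A=\sum_j\alpha_jB_j\in\K\cB$ into a matrix in
$\cB$ of rank at least $\rk A$.
\item Turn a $c$-singularity witness $U\leq\K^n$ of $\K\cB$ into one of $\cB$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $j=1,\dots,m$ in turn, try $n+1$ elements of $\F$ in place of $\alpha_j$.
By Lemma~\ref{lem:pencil}~(1), one of them does not lower the rank.

(2) For a subspace $X\leq\K^n$, let $X_i\leq\F^n$ consist of the $v_i$ such that
$\theta_1v_1+\dots+\theta_iv_i\in X$ for some $v_1,\dots,v_{i-1}\in\F^n$. These
spaces are read off from an echelon form of $X$ over $\F$, and
$\sum_i\dim X_i=\dim_\F X=d\dim_\K X$. Put $W=(\K\cB)(U)$. Matrices over $\F$ act
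on each $v_i$ separately, so $\cB(U_i)\subseteq W_i$. Since
$\sum_i(\dim U_i-\dim W_i)\geq dc$, some $U_i$ is a $c$-singularity witness.
\end{proof}

We also use that kernels, images, sums and intersections commute with extension
of the field. In particular, dimensions and inclusions of subspaces formed in
these ways may be checked over any extension.

\section{Local search and rank-$1$ spanned matrix spaces}\label{sec:rank1}

\subsection{Local optima and singularity witnesses}

In this subsection $S\subseteq\F$ is a fixed set of size $(n+1)^2$.

\begin{definition}
For $A\in\cB$ let
\[
W(A)=\cB(\ker A),\qquad \varphi(A)=(\rk A,\ \dim W(A)),
\]
and order the values of $\varphi$ lexicographically. We call $A$ \emph{locally
optimal} if $\varphi(A+\lambda B_j)\leq\varphi(A)$ for all $j$ and all
$\lambda\in S$.
\end{definition}

To see the purpose of the second component, take
$\cB=\langle E_{11},E_{12},E_{22}\rangle\leq M(2,\F)$ and $A=E_{12}$. No step
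along a generator raises the rank. However, adding $E_{11}$ enlarges $W(A)$ from
a line to the plane, and then adding $E_{22}$ gives a nonsingular matrix.

\begin{lemma}\label{lem:monotone}
Let $\cB\in\rkone$ and $A,B\in\cB$. For all but at most $n(n+1)$ scalars
$\lambda$, the matrix $A'=A+\lambda B$ satisfies either $\rk A'>\rk A$, or
$\rk A'=\rk A$ and $W(A')\supseteq W(A)$.
\end{lemma}

\begin{proof}
After extending the field, we may assume that $\cB$ is spanned by rank-one
matrices $C_1,\dots,C_p$. For any $X\in\cB$, the space $C_k(\ker X)$ is either
zero or the whole line $\im C_k$. The second case occurs exactly when stacking
$C_k$ under $X$ raises the rank. Hence
\begin{equation}\label{eq:W}
W(X)=\sum\bigl\{\im C_k \;\bigm|\; \rk\stack{X}{C_k}>\rk X\bigr\}.
\end{equation}
Put $r=\rk A$. Choose a set $I$ of at most $n$ indices that occur in
\eqref{eq:W} for $X=A$ and whose lines span $W(A)$. Apply
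Lemma~\ref{lem:pencil}~(1) to the pencils $A+\lambda B$ and
$\stack{A}{C_k}+\lambda\stack{B}{0}$, $k\in I$. Outside at most $n(n+1)$ values
of $\lambda$ we get
\[
\rk A'\geq r\qquad\text{and}\qquad\rk\stack{A'}{C_k}>r\quad(k\in I).
\]
If $\rk A'=r$, then every $k\in I$ occurs in \eqref{eq:W} for $X=A'$, and so
$W(A')\supseteq W(A)$.
\end{proof}

\begin{proposition}\label{prop:local}
Let $\cB\in\rkone$ and let $A\in\cB$ be locally optimal. Then $U=\cB^{-1}(W(A))$
is a $\cork(A)$-singularity witness of $\cB$. In particular, $A$ has maximum
rank.
\end{proposition}

\begin{proof}
Put $c=\cork A$. For every $X\in\cB$ with $W(X)=W(A)$ we have $\ker X\subseteq U$,
by the definition of $U$. In particular $\ker A\subseteq U$, so
$\dim A(U)=\dim U-c$.

Fix $j$. By Lemma~\ref{lem:monotone} and local optimality, at least
$|S|-n(n+1)=n+1$ values $\lambda\in S$ satisfy
\[
\cork(A+\lambda B_j)=c\qquad\text{and}\qquad W(A+\lambda B_j)=W(A).
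\]
For these values the kernel of $A+\lambda B_j$ lies in $U$. Thus the restriction
$(A+\lambda B_j)|_U$ has rank $\dim U-c$, the same as $A|_U$.
Lemma~\ref{lem:pencil}~(2), applied to $A|_U$ and $B_j|_U$, now shows that
$B_j(\ker A)\subseteq A(U)$.

Summing over $j$ gives $W(A)\subseteq A(U)$. Therefore
$\cB(U)\subseteq W(A)\subseteq A(U)$, and $\dim\cB(U)\leq\dim U-c$.
\end{proof}

\subsection{An algorithm over large fields}\label{subsec:algo}

Assume that $|\F|\geq(n+1)^2$. The whole algorithm is as follows.
\begin{quote}
Set $A=0$. While some $j$ and $\lambda\in S$ satisfy
$\varphi(A+\lambda B_j)>\varphi(A)$, replace $A$ by $A+\lambda B_j$. Return $A$
and $\cB^{-1}(W(A))$.
\end{quote}
It is correct by Proposition~\ref{prop:local}. As $\varphi$ takes at most
$(n+1)^2$ values, there are fewer than $(n+1)^2$ updates, and the search for each
one takes at most $m(n+1)^2$ evaluations of $\varphi$. Each evaluation, and also
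the final subspace, is computed from a single matrix of $\cB$ and the $B_j$ by a
constant number of rounds of Gaussian elimination.

Over $\Q$ take $S=\{1,\dots,(n+1)^2\}$. Every matrix examined is then a
combination of the $B_j$ with integer coefficients between $0$ and $(n+1)^4$.
Hence the bit complexity is polynomial as well.

\subsection{Small fields}

If $|\F|\leq n$, Lemma~\ref{lem:descent}~(1) does not apply, and we need another
reason why extending the field does not raise the maximum rank. The following
lemma is not used inside the algorithm, only in its analysis.

\begin{lemma}\label{lem:small}
Let $\F=\F_q$ and $\cB\in\rkone$, and let $\K$ be a finite extension of $\F$.
Then $\rk(\cB)=\rk(\K\cB)$.
\end{lemma}

\begin{proof}
The existence of $p$ matrices of rank at most one with the same span as the $B_j$
is the solvability of a system of polynomial equations over $\F$. By the
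Nullstellensatz, such matrices $C_1,\dots,C_p$ exist over a finite field
$\E=\F_{q^e}$, which we may take to contain $\K$. Let $\Delta$ be a minor of
order $\rk(\K\cB)$ that is nonzero somewhere on $\K\cB$, and let $\sigma$ raise
all entries of a matrix to the $q$th power. The polynomial
\[
f(y)=\Delta\Bigl(\sum_{k=1}^p\sum_{i=0}^{e-1}y_{ki}\,\sigma^i(C_k)\Bigr)
\]
is nonzero because the $C_k$ span $\E\cB$. It is multilinear because each
$\sigma^i(C_k)$ has rank at most one. The substitution $y_{ki}=x_k^{q^i}$ sends
distinct multilinear monomials to distinct monomials, of degree less than $q^e$
in each $x_k$. So the resulting polynomial is nonzero at some $x\in\E^p$. Writing
$\sum_kx_kC_k=\sum_j\beta_jB_j$ with $\beta_j\in\E$, we conclude that $\Delta$ is
nonzero at
\[
\sum_{i=0}^{e-1}\sigma^i\Bigl(\sum_kx_kC_k\Bigr)
=\sum_j\operatorname{Tr}_{\E/\F}(\beta_j)\,B_j\in\cB.\qedhere
\]
\end{proof}

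\begin{proof}[\bf Proof of Theorem~\ref{thm:main1}]
If $|\F|\geq(n+1)^2$, and in particular over $\Q$, use the algorithm of
Section~\ref{subsec:algo}. Otherwise run it over an extension $\K$ as in
Section~\ref{sec:pencil}. It returns a matrix of rank $r=\rk(\K\cB)$ and an
$(n-r)$-singularity witness of $\K\cB$. By Lemma~\ref{lem:small} we have
$r=\rk(\cB)$. Lemma~\ref{lem:descent} converts the witness into one over $\F$
and, if $|\F|\geq n+1$, converts the matrix into an element of $\cB$ of rank $r$.
\end{proof}

\begin{remark}\label{rem:hyperplane}
Suppose only that an unknown hyperplane $\cB'$ of $\cB$ is in $\rkone$. If
$A\in\cB\setminus\cB'$, then $W(A)=\cB'(\ker A)$, while
$W(A')\supseteq\cB'(\ker A')$ for every $A'$. So the proofs of
Lemma~\ref{lem:monotone} and Proposition~\ref{prop:local} apply to such an $A$,
with the $C_k$ spanning $\cB'$.

To reach a local optimum outside $\cB'$, improve the generators themselves:
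replace $B_i$ by $B_i+\lambda B_j$, where $j\neq i$ and $\lambda\in S$, whenever
this increases $\varphi(B_i)$. The span is preserved. There are at most
$m(n+1)^2$ steps, and over $\Q$ each one lengthens the coefficients by
$O(\log n)$ bits. Since rescaling a matrix never increases $\varphi$, all the
final generators are locally optimal, and one of them lies outside $\cB'$. We
return any $B_i$ for which $\cB^{-1}(W(B_i))$ is a $\cork(B_i)$-singularity
witness.

In Lemma~\ref{lem:small}, let the $C_k$ span $\E\cB'$ and add a fixed matrix of
$\cB\setminus\cB'$ to the argument of $\Delta$. As $\Delta$ is homogeneous, $f$
is still nonzero, and the rest of the proof is unchanged. Thus all of
Theorem~\ref{thm:main1} holds in this setting.
\end{remark}

\section{The moment curve and triangularizable matrix spaces}\label{sec:tri}

For $t\in\F$ put $A_t=\sum_{j=1}^m t^{j-1}B_j$, and define
\[
U_0(t)=\F^n,\qquad U_{i+1}(t)=\cB^{-1}\bigl(A_t(U_i(t))\bigr).
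\]
This is the first Wong sequence of $(A_t,\cB)$ in the sense of \cite{IKQS}. It is
decreasing, by induction on $i$, so $U_{n+1}(t)=U_n(t)$. Consequently
\begin{equation}\label{eq:limit}
\cB(U_n(t))\subseteq A_t(U_n(t)).
\end{equation}

\begin{lemma}\label{lem:tri}
Let $\cB\in\ut$ and let $S\subseteq\F$ have size $nm$. Then for some $t\in S$,
either $A_t$ is nonsingular or $U_n(t)$ is a singularity witness of $\cB$.
\end{lemma}

\begin{proof}
The conclusion is unaffected by extending the field and by changing bases in the
domain and the target. So we may assume that all $B_j$ are upper triangular. The
$k$th diagonal entry of $A_t$ is a polynomial in $t$ of degree less than $m$, and
it is the zero polynomial only if that entry vanishes on all of $\cB$. Choose
$t\in S$ that is a root of none of the nonzero diagonal polynomials.

Suppose that $A_t$ is singular, and let its first zero diagonal entry be the
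$k$th. This entry then vanishes on $\cB$. With $V_i$ denoting the span of the
first $i$ standard basis vectors, we get
\[
\cB(V_k)\subseteq V_{k-1}=A_t(V_k).
\]
By induction on $i$, it follows that $V_k\subseteq U_i(t)$ for all $i$. As $A_t$
is not injective on $V_k$, it is not injective on $U_n(t)$. Now \eqref{eq:limit}
gives $\dim\cB(U_n(t))<\dim U_n(t)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main2}]
Suppose first that $|\F|\geq nm$. Test $A_t$ for every $t\in S$, and return a
nonsingular one if there is any. If there is none, then $\rk(\cB)<n$ by
Lemma~\ref{lem:tri}. Over $\Q$, with $S=\{1,\dots,nm\}$, this has polynomial bit
complexity. On an algebraic RAM, in the singular case we go on to compute
$U_n(t)$ for every $t\in S$, and return one that is a witness. If
$n+1\leq|\F|<nm$, do the same over an extension $\K$ and apply
Lemma~\ref{lem:descent} to the output.
\end{proof}

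\section{Concluding remarks}\label{sec:concl}

Proposition~\ref{prop:local} uses the rank-one generators only through
Lemma~\ref{lem:monotone}. Local search therefore solves SMR, with a witness, for
every class of spaces in which generic rank-preserving steps lose no part of
$\cB(\ker A)$. It would be interesting to find further natural classes with this
property.

We have aimed at a short proof rather than a fast algorithm: the search uses
$O(mn^4)$ evaluations of $\varphi$. Two limitations of \cite{IKQS} remain in our
treatment. We do not bound the bit length of the subspaces $U_i(t)$ over $\Q$,
although witnesses over $\Q$ can now be obtained from \cite{IQS}. And for
$\cB\in\rkone$ with $|\F|\leq n$, we compute and certify the maximum rank but do
not construct a matrix over $\F$ attaining it.

\end{document}
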